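# A fourth term in the exact sequence for the equivariant Brauer group

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite-dimensional coquasitriangular Hopf algebra over any field $k$, we extend Zhang's exact sequence by a homomorphism to $H^3(k,\mathbb G_m)$. The extended sequence is invariant under cocycle deformation. We then show that every class in $H^3(k,\mathbb G_m)$ occurs for some Hopf algebra. This settles the surjectivity problem of Dello and Zhang: Zhang's map is onto for all Hopf algebras over $k$ if and only if $H^3(k,\mathbb G_m)=0$.

## 1. Introduction

Let $(H,R)$ be a finite coquasitriangular (CQT) Hopf algebra. Zhang [Z] constructed an exact sequence
$$1\to \mathrm{Br}(k)\to \mathrm{BC}(k,H,R)\xrightarrow{\ \tilde\pi\ }\mathrm{Gal}(\mathcal H_R).$$
Chen and Zhang [CZ] proved that a 2-cocycle $\sigma$ induces a braided equivalence $\underline\sigma$ of Yetter–Drinfeld (YD) categories. They deduced that $\mathrm{BQ}(k,H)\cong\mathrm{BQ}(k,H^\sigma)$, and that $\underline\sigma$ identifies the sequences of $(H,R)$ and $(H^\sigma,R^\sigma)$. These results do not determine the image of $\tilde\pi$.

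### Previous results

* Sequences of this kind are known to be short exact in special cases, for example those of Beattie [B] and Cuadra–Femić [CF].
* Over a field, Dello and Zhang [DZ] identified $\mathrm{Gal}(\mathcal H_R)$ with a group of braided autoequivalences of the Drinfeld centre. They left the surjectivity of $\tilde\pi$ as an open problem.
* Over an algebraically closed field, the Picard group of a braided finite tensor category is isomorphic to that group of autoequivalences. This is the theorem of Davydov–Nikshych [DN], building on [ENO], with a complete proof in the non-semisimple case by Shimizu–Yadav [SY].
* Over a general field, Sanford–Snyder [SS] showed that $H^3(k,\mathbb G_m)$ classifies invertible fusion categories, and that it obstructs Morita equivalence of fusion categories with equivalent centres. I also recall a preprint of Sanford, *Putting the Brauer back in Brauer–Picard*, with an exact sequence for fusion categories ending in $H^3(k,\mathbb G_m)$. I quote it from memory, and claim no novelty for the appearance of $H^3$ in the fusion setting.

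### New results

**Theorem A.** Let $(H,R)$ be a finite-dimensional CQT Hopf algebra over any field $k$. There is a homomorphism $o$ such that
$$1\to \mathrm{Br}(k)\to \mathrm{BC}(k,H,R)\xrightarrow{\ \tilde\pi\ }\mathrm{Gal}(\mathcal H_R)\xrightarrow{\ o\ }H^3(k,\mathbb G_m)$$
is exact. Moreover:

1. For every 2-cocycle $\sigma$ we have $o\circ\underline\sigma=o$. Thus the whole sequence is invariant under cocycle deformation.
2. The image of $o$ is annihilated by $\dim H$.

**Theorem B.** For every field $k$ and every $\xi\in H^3(k,\mathbb G_m)$, there is a finite-dimensional CQT Hopf algebra over $k$ for which $\xi\in\operatorname{im}o$. In characteristic zero it can be chosen semisimple.

**Corollary C.** The map $\tilde\pi$ is surjective for all finite-dimensional CQT Hopf algebras over $k$ if and only if $H^3(k,\mathbb G_m)=0$.

So $\tilde\pi$ is always onto over finite, local and global fields. It is not always onto over $\mathbb C(x,y,z)$, even for semisimple $H$. See [SS, §2.1] for the cohomology of these fields. Section 8 gives the corresponding result for $\mathrm{BQ}(k,H)$.

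Theorem A needs neither semisimplicity nor a perfect field. Theorem B does not follow from the examples of [SS], because it requires an *auto*equivalence and a fibre functor defined over $k$. As in [DZ], the base is a field; I do not prove Theorem A over arbitrary commutative rings.

## 2. Conventions and quoted results

We follow the conventions of [CZ], and write Sweedler indices as plain subscripts on elements.

For a commutative $k$-algebra $\Lambda$, let $\mathcal M_\Lambda$ be the category of right $H\otimes\Lambda$-comodules. The coaction on a tensor product is $m\otimes n\mapsto m_0\otimes n_0\otimes n_1m_1$. Put
$$h\triangleright_+m=m_0R(h\otimes m_1),\qquad h\triangleright_-m=m_0R(Sm_1\otimes h).$$
Each action makes a comodule into a YD module, and an algebra of $\mathcal M_\Lambda$ into a YD algebra. The braiding of $\mathcal M_\Lambda$, its inverse, and the braiding of YD modules are
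$$c(m\otimes n)=n_0\otimes n_1\triangleright_+m,\quad c^{-1}(m\otimes n)=n_0\otimes n_1\triangleright_-m,\quad \Phi(m\otimes n)=n_0\otimes n_1\cdot m .$$

Unless stated otherwise, algebras and bimodules are taken in $\mathcal M_\Lambda$, and $\#$ is their braided tensor product. For an algebra $A$ and a comodule $Y$, let $Y\otimes^\pm A$ be the bimodule $Y\otimes A$ with
$$a(y\otimes x)b=y_0\otimes(y_1\triangleright_\pm a)xb .$$

We use the following results, which hold over every $\Lambda$.

**(Q1)** [CVZ, VZ] A faithfully projective algebra $A$ is *Azumaya* if the two maps $A\otimes A\to\mathrm{End}(A)$ given by
$$F(a\otimes b)(x)=ax_0(x_1\triangleright_+b),\qquad G(a\otimes b)(x)=a_0(a_1\triangleright_+x)b$$
are bijective. In that case $Y\mapsto Y\otimes^+A$ is a monoidal equivalence from $\mathcal M_\Lambda$ to $A$-bimodules. In particular, the automorphism group of an invertible bimodule is $\Lambda^\times$. Being Azumaya is Morita invariant. The group $\mathrm{BC}$ consists of the Morita classes of Azumaya algebras.

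**(Q2)** [Z], recalled in [CZ, §3]. On a YD algebra $T$ put
$$h\rightharpoonup a=S^{-1}(h_2)\triangleright_+(h_1\cdot a),\qquad a\leftharpoonup h=S(h_1)\triangleright_-(h_2\cdot a).$$
Call $T$ *bigalois* if it is faithfully flat, its invariants for each of these actions are $\Lambda$, and the following maps $T\otimes T\to\mathrm{Hom}(H,T)$ are bijective:
$$\beta^r(a\otimes b)(h)=(h\rightharpoonup a)b,\qquad \beta^l(a\otimes b)(h)=a(b\leftharpoonup h).$$
Every YD algebra map between bigalois objects is bijective.

Bigalois objects form a monoidal category. The product $T\wedge T'$ is the subcomodule algebra of $T\#T'$ formed by those $z=\sum x\otimes y$ for which the two expressions
$$h\cdot z=\sum h_1\cdot x\otimes h_2\triangleright_+y=\sum h_1\triangleright_-x\otimes h_2\cdot y\tag{1}$$
agree for all $h$. Formula (1) defines its $H$-action. The unit is the algebra $I=H^*$, with $\langle h\cdot p,l\rangle=\langle p,lh\rangle$.

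The isomorphism classes of bigalois objects that are *quantum commutative*, meaning $ab=b_0(b_1\cdot a)$, form the group $\mathrm{Gal}(\mathcal H_R)$.

**(Q3)** [Z], recalled in [CZ, §3]. Call $A$ *Galois* if the map $A\otimes_{A^{co}}A\to A\otimes H$, $a\otimes b\mapsto ab_0\otimes b_1$, is bijective. Write $h^{[1]}\otimes h^{[2]}$ for the preimage of $1\otimes h$.

Every Brauer class contains a Galois Azumaya algebra $A$. The centralizer $\pi(A)$ of $A^{co}$ in $A$, with the action $h\cdot z=h^{[1]}zh^{[2]}$, is a quantum commutative bigalois object. This defines the homomorphism $\tilde\pi$, whose kernel is $\mathrm{Br}(\Lambda)$.

The constructions $\pi$ and $\wedge$ are given by kernels, so they commute with extension of scalars from a field. Over a field, the isomorphism $\beta^r$ of right $T$-modules shows that $T$ is finite-dimensional and that $\dim T=\dim H$.

**Lemma 1.** Let $A\neq0$ be a finite-dimensional algebra in $\mathcal M_K$, where $K$ is a field. Put $F^\pm(a\otimes b)(x)=ax_0(x_1\triangleright_\pm b)$.

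1. $A$ is Azumaya if and only if $F^+$ and $F^-$ are bijective.
2. Suppose that, for each sign, the free bimodule $A\otimes_KA$ is a quotient of some $Y\otimes^\pm A$. Then $A$ is Azumaya.

*Proof.* (1) We have $F^+=F$. Regard $F^-$ as a pairing $(A\otimes A)\otimes A\to A$, and $G$ as a pairing $A\otimes(A\otimes A)\to A$. The hexagon axiom gives $G=F^-\circ c_{A,A\otimes A}$. Both pairings are colinear, so their kernels in $A\otimes A$ are subcomodules. Since $c$ maps $A\otimes J$ onto $J\otimes A$ for every subcomodule $J$, these kernels coincide. Now count dimensions.

(2) For a bimodule $N$ define $F^\pm_N(a\otimes b)(n)=an_0(n_1\triangleright_\pm b)$. This is natural in $N$. The map $c^{\pm1}$ identifies $Y\otimes^\pm A$ with $N=A\otimes Y$, where
$$a(x\otimes y)b=ax\,(S(y_1)\triangleright_\pm b)\otimes y_0 .$$
On this bimodule,
$$F_N^\pm(a\otimes b)(x\otimes y)=ax_0\bigl(S(y_1)y_2x_1\triangleright_\pm b\bigr)\otimes y_0=F^\pm(a\otimes b)(x)\otimes y .$$
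So any $t\in\ker F^\pm$ acts as zero on $N$, and hence on its quotient $A\otimes A$. There it sends $1\otimes1$ to $t$. Thus $F^\pm$ is injective, and therefore bijective. ∎

## 3. Morita equivalences and $\pi$

The following is the universal property of Davydov's full centre [D], in our conventions. Let $Z$ be a YD algebra. Call a colinear algebra map $\zeta:Z\to A$ *central* if
$$\zeta(z)a=a_0\zeta(a_1\cdot z)\qquad(z\in Z,\ a\in A).$$

Let $A$ be Galois. The inclusion $\pi(A)\subset A$ is central, because $a_0a_1^{[1]}\otimes a_1^{[2]}=1\otimes a$. Conversely, any central $\zeta$ takes values in $\pi(A)$ and satisfies $h^{[1]}\zeta(z)h^{[2]}=\zeta(h\cdot z)$. It is therefore a YD algebra map $Z\to\pi(A)$.

Now let $\zeta:Z\to A$ be any central map, and let $P$ be an invertible $B$-$A$-bimodule. The operator $p\mapsto p_0\zeta(p_1\cdot z)$ is right $A$-linear, since
$$p_0a_0\,\zeta(a_1p_1\cdot z)=p_0\,\zeta(p_1\cdot z)\,a .$$
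Hence it is left multiplication by a unique $\zeta_P(z)\in B$. The map $\zeta_P$ is colinear because the pairing $Z\otimes P\to P$ is. It is multiplicative and central because
$$\zeta_P(z)\zeta_P(z')p=p_0\zeta(p_1\cdot z)\zeta(p_2\cdot z'),\qquad \zeta_P(z)bp=b_0p_0\zeta(p_1b_1\cdot z).$$

In particular, for Galois $A$ and $B$ we obtain a YD algebra map $\pi(P):\pi(A)\to\pi(B)$, characterized by
$$\pi(P)(z)\,p=p_0\,(p_1\cdot z).\tag{2}$$
It depends only on the isomorphism class of $P$. Equation (2) gives $\pi(Q\otimes_BP)=\pi(Q)\pi(P)$, and the regular bimodule induces the identity. So $\pi(P)$ is an isomorphism.

**Lemma 2.** For Galois Azumaya algebras $A,B$ we have $\pi(A\#B)=\pi(A)\wedge\pi(B)$ inside $A\#B$. For invertible bimodules $P,Q$ between such algebras, $\pi(P\#Q)=\pi(P)\wedge\pi(Q)$.

*Proof.* The Galois map of $A\#B$ is onto because that of $A$ is. Since $H$ is finite, surjectivity implies bijectivity [KT]. So $A\#B$ is Galois.

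Let $z=\sum x\otimes y\in\pi(A)\wedge\pi(B)$. Use the first expression in (1) for the action of $p_1$, and the second for the action of $q_1$:
$$\begin{aligned}
(p_0\#q_0)(q_1p_1\cdot z)&=\sum(p_0\#q_0)\bigl(q_1\triangleright_-(p_1\cdot x)\ \#\ q_2\cdot(p_2\triangleright_+y)\bigr)\\
&=\sum p_0(p_1\cdot x)\ \#\ q_0\bigl(q_1\cdot(p_2\triangleright_+y)\bigr)\\
&=\sum\bigl(\pi(P)x\ \#\ \pi(Q)y\bigr)(p\#q).
\end{aligned}$$
The second equality is $cc^{-1}=1$, and the third is (2).

For $P=A$ and $Q=B$, this says that $\pi(A)\wedge\pi(B)\to A\#B$ is central. By (Q2) it is an isomorphism onto $\pi(A\#B)$. For general $P,Q$, the same calculation gives the second assertion. ∎

Fix an algebraic closure $\bar k$. The ring $\bar k^{\otimes n}$, with tensor products over $k$, is a filtered union of finite $\bar k$-algebras. Its Picard and Brauer groups are therefore trivial.

**Lemma 3.** Let $\Lambda=\bar k^{\otimes n}$. Let $A$ and $B$ be obtained from Galois Azumaya $\bar k$-algebras by extending scalars along two, possibly equal, tensor factors $\bar k\to\Lambda$. Then $P\mapsto\pi(P)$ is a bijection from isomorphism classes of invertible $B$-$A$-bimodules to YD algebra isomorphisms $\pi(A)\to\pi(B)$.

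*Proof.* If either set is nonempty, then $\pi(A)\cong\pi(B)$. By (Q3) and $\mathrm{Br}(\Lambda)=0$, an invertible bimodule exists. Composing with it reduces us to the case $A=B=A'\otimes_{\bar k}\Lambda$. Put $T=\pi(A')$.

For a commutative $\bar k$-algebra $L$, let $\mathsf G(L)$ be the set of grouplike elements of $H\otimes L$. The functor $\mathsf G$ is a finite $\bar k$-scheme, namely the spectrum of the abelianization of $H^*_{\bar k}$.

Each $g\in\mathsf G(L)$ defines a rank-one comodule $Ly$ and an invertible bimodule $P_g=Ly\otimes^+A'_L$. Taking $p=y\otimes1$ in (2) gives $\pi(P_g)(z)=g\rightharpoonup z$. Since $\beta^r$ is onto, this automorphism determines $g$. We obtain natural maps
$$\mathsf G(L)\hookrightarrow\mathrm{Aut}(T_L)\cong\mathrm{Aut}(I_L)\hookrightarrow\mathsf G(L).$$
The middle bijection exists because $T_L$ is invertible for $\wedge$. The last map sends $\theta$ to the character $p\mapsto\langle\theta p,1\rangle$ of $H^*$. It is injective because $\langle\theta p,h\rangle=\langle\theta(h\cdot p),1\rangle$.

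The composite is a monomorphism from a finite scheme to itself. It is thus a closed immersion, and so an isomorphism by dimension. Therefore $g\mapsto\pi(P_g)$ is bijective.

Finally, (Q1) and $\mathrm{Pic}(\Lambda)=0$ show that every invertible $A$-bimodule is isomorphic to some $P_g$. ∎

## 4. Simple quotients of bigalois objects are Azumaya

Recovering a module category from the underlying algebra of a Lagrangian algebra is an idea of [ENO, DN]. It was extended by Ostrik–Utiralova and Shimizu–Yadav; see [SY]. In our setting the density theorem gives a direct argument over any field.

An ideal is *costable* if it is a subcomodule.

**Proposition 4.** Let $T$ be a quantum commutative bigalois object over a field $k$, and let $\mathfrak m$ be a maximal costable ideal. Put $A=T/\mathfrak m$ and $K=A^{co}$. Then $K$ is a finite field extension of $k$, the algebra $A$ is Azumaya over $K$, and $\tilde\pi[A]=[T_K]$.

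*Proof.* Define $\kappa_\pm:T\otimes T\to\mathrm{Hom}(H,T)$ by
$$\kappa_\pm(a\otimes b)(h)=(h_1\cdot a)(h_2\triangleright_\pm b).$$
We claim that
$$\kappa_+(t)(h)=h_2\triangleright_+\beta^r(t)(h_1),\qquad \kappa_-(t)(h)=h_1\triangleright_-\beta^l(\Phi t)(h_2).\tag{3}$$
The first identity follows by expanding the right side. For the second, let $T^-$ denote $T$ with the action $\triangleright_-$. The braiding $\Phi:T\otimes T^-\to T^-\otimes T$ is $H$-linear. By quantum commutativity it preserves the multiplication map to $T$. So if $\Phi t=\sum u\otimes v$, then
$$\kappa_-(t)(h)=\sum(h_1\triangleright_-u)(h_2\cdot v)=\sum h_1\triangleright_-\bigl(u(v\leftharpoonup h_2)\bigr).$$
This proves (3). The operations applied to $\beta^r$ and $\beta^l$ in (3) can be inverted using $S^{-1}$ and $S$ respectively. Hence both $\kappa_\pm$ are bijective.

Quantum commutativity shows that every costable right ideal of $T$ is two-sided. It also shows that the projection $\zeta:T\to A$ is central. In particular $K$ lies in the centre of $A$.

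For $\phi\in\mathrm{Hom}(H,T)$ define an operator on $A$ by $L_\phi(x)=x_0\zeta(\phi(x_1))$. These operators form an algebra, since
$$L_\psi L_\phi=L_\chi,\qquad\text{where }\chi(h)=\phi(h_2)_0\,\psi\bigl(\phi(h_2)_1h_1\bigr).$$
This algebra is generated by right multiplications and the action of $H^*$. Its invariant subspaces are the costable right ideals of $A$, so $A$ is a simple module over it. Its commutant consists of the left multiplications by elements of $K$.

By Schur's lemma $K$ is a field. By the density theorem the $L_\phi$ exhaust $\mathrm{End}_K(A)$. Centrality of $\zeta$ gives
$$F^\pm(\zeta a\otimes\zeta b)(x)=x_0\,\zeta\bigl((x_1\cdot a)(x_2\triangleright_\pm b)\bigr)=L_{\kappa_\pm(a\otimes b)}(x).$$
So $F^\pm:A\otimes_KA\to\mathrm{End}_K(A)$ are onto, hence bijective. By Lemma 1, $A$ is Azumaya over $K$.

Choose a Galois Azumaya $K$-algebra $B$ Morita equivalent to $A$. By Section 3, the central map $T_K\to A$ yields a YD algebra map $T_K\to\pi(B)$. It is an isomorphism by (Q2). ∎

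## 5. Proof of Theorem A

We compute $H^3(k,\mathbb G_m)$ with the Amitsur complex, whose $n$-cochains are the units of $\bar k^{\otimes(n+1)}$. This is valid for imperfect $k$ too. Indeed, flat and étale cohomology of $\mathbb G_m$ agree [Mi, III.3.9], and they vanish in positive degrees on finite $\bar k$-algebras. So the direct limit of the Čech spectral sequences of the finite extensions of $k$ degenerates.

In this section, subscripts on algebras, bimodules and maps denote extension of scalars along the indicated tensor factors.

**Definition.** Let $k\subset K\subset\bar k$. A *twisted algebra* over $K$ consists of:

* an Azumaya algebra $A$ over $K$;
* an invertible $A_1$-$A_2$-bimodule $P$ over $K^{\otimes2}$;
* a bimodule isomorphism $\mu:P_{12}\otimes_{A_2}P_{23}\to P_{13}$ over $K^{\otimes3}$.

By (Q1) there is a unique unit $w\in K^{\otimes4}$ with
$$\mu_{134}(\mu_{123}\otimes1)=w\,\mu_{124}(1\otimes\mu_{234}).$$
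Comparing the five bracketings of $P_{12}P_{23}P_{34}P_{45}$ shows that $w$ is a 3-cocycle. This is an equivariant version of the Teichmüller cocycle. Any other choice of $\mu$ differs by a unit, and changes $w$ by the corresponding coboundary.

If $Q$ is an invertible $A'$-$A$-bimodule, then $(A',Q_1PQ_2^{-1})$, with the induced $\mu$, has the same $w$. Here juxtaposition means the relative tensor product. So we may always assume that $A$ is Galois.

In that case $\pi(P)_{12}\pi(P)_{23}=\pi(P)_{13}$, so $\pi(P)$ is a descent datum on $\pi(A)$. It defines a YD algebra $T$ over $k$. By faithful flatness, $T$ is bigalois and quantum commutative. We say that the twisted algebra *realizes* $T$.

**Definition of $o$.** Let $[T]\in\mathrm{Gal}(\mathcal H_R)$. Proposition 4 over $\bar k$ gives a Galois Azumaya algebra $A$ with $\pi(A)\cong T_{\bar k}$. By Lemma 3, the descent datum of $T_{\bar k}$ equals $\pi(P)$ for some $P$, and $P_{12}P_{23}\cong P_{13}$. Thus some twisted algebra over $\bar k$ realizes $T$. Put
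$$o(T)=[w].$$

Suppose that $(A',P',\mu')$ also realizes $T$. By Lemma 3, the resulting isomorphism $\pi(A)\to\pi(A')$ is $\pi(Q)$ for some $Q$. It respects descent data, so Lemma 3 gives $P'\cong Q_1PQ_2^{-1}$. Hence $[w']=[w]$, and $o$ is well defined.

**Multiplicativity.** Let $(A,P,\mu)$ and $(A',P',\mu')$ realize $T$ and $T'$. Their braided tensor product is a twisted algebra. Its cocycle is $ww'$, by the hexagon axioms and naturality of the braiding. By Lemma 2 it realizes $T\wedge T'$. So $o$ is a homomorphism.

**Exactness.** If $B$ is Galois Azumaya over $k$, then $B_{\bar k}$ with the regular bimodule realizes $\pi(B)$ and has $w=1$. So $o\tilde\pi$ is trivial.

Conversely, suppose $o(T)=0$. After rescaling $\mu$ we have a twisted algebra realizing $T$ with $w=1$. The data are finitely presented, so we may take them over a finite extension $K/k$.

Let $Q$ be $P$ regarded as a right $A$-module in $\mathcal M_K$, through the last tensor factor. Since $K\otimes A$ is finite free over $A$, the module $Q$ is a progenerator. Hence $B'=\mathrm{End}_A(Q)$, with its usual coaction, is Morita equivalent to $A$ through $Q$. So $B'$ is Azumaya.

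Forgetting the first tensor factor turns $\mu$ into an isomorphism of right $A_2$-modules
$$\nu:Q_1\otimes_{A_1}P\to Q_2 .$$
The condition $w=1$ reads $\nu_{23}(\nu_{12}\otimes1)=\nu_{13}(1\otimes\mu)$. Therefore the algebra isomorphism
$$\varphi:B'_1\to B'_2,\qquad\varphi(b)=\nu(b\otimes1)\nu^{-1},$$
satisfies $\varphi_{23}\varphi_{12}=\varphi_{13}$. By descent, $B'=B_K$ for an Azumaya algebra $B$ over $k$, and $\nu$ is left $B$-linear.

Composing with a Morita equivalence over $k$, we may assume that $B$ is Galois. The isomorphism $\nu$ then gives $\pi(Q)_1\pi(P)=\pi(Q)_2$. So $\pi(Q):\pi(A)\to\pi(B)_K$ respects descent data, and $T\cong\pi(B)$.

**Cocycle deformation.** The functor $\underline\sigma$ is a braided equivalence of YD categories and of comodule categories. It is the identity on underlying comodules and on morphisms, and it commutes with extension of scalars. So it sends a twisted algebra to a twisted algebra with the same $w$.

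By [CZ, Lemma 3.14 and the proof of Theorem 3.15], it preserves Galois algebras, and $\pi(\underline\sigma A)=\underline\sigma\pi(A)$. Equation (2) involves only the module structures and the braiding $\Phi$, so $\pi(\underline\sigma P)=\underline\sigma\pi(P)$. The deformed twisted algebra therefore realizes $\underline\sigma T$. This proves (1).

**The exponent.** Let $N$ be a composition factor of $T$ as a right $T$-module in $\mathcal M_k$. Its annihilator $\mathfrak m$ is a costable ideal. If a product of two costable ideals annihilates $N$, then one of them does.

Skryabin [Sk] proved that an Artinian Hopf module algebra with no nonzero nilpotent stable ideal is a finite product of algebras with no proper nonzero stable ideal. Applied to $T/\mathfrak m$, this shows that $\mathfrak m$ is a maximal costable ideal.

By Proposition 4, $o(T)$ vanishes over $K=(T/\mathfrak m)^{co}$; the construction of $o$ plainly commutes with this field extension. By restriction and corestriction, $[K:k]$ annihilates $o(T)$. Since $N$ is a $K$-vector space, $\dim_kN$ does too. Summing over the composition factors shows that $\dim T=\dim H$ annihilates $o(T)$. ∎

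## 6. A lemma on finite groups

**Proposition 5.** Let $\Gamma$ be a finite group of order $n\geq2$, let $M$ be a finite $\Gamma$-module, and let $\omega\in H^3(\Gamma,M)$. There exist a finite group $E$, a surjection $p:E\to\Gamma$, an automorphism $f$ of $E$, subgroups $E_1,E_2$, and a normalized cocycle $\Omega\in Z^3(E,M)$ such that:

1. $pf=p$ and $f^*[\Omega]=[\Omega]+p^*\omega$;
2. $E=E_1E_2$, and $p$ maps $E_0=E_1\cap E_2$ isomorphically onto $\Gamma$;
3. $\Omega$ vanishes identically on $E_1^3$ and on $E_2^3$.

*Proof.* **Step 1: an infinite model.** Let $\Pi$ be the free product of copies $\Gamma_j$ of $\Gamma$, indexed by $j\in\mathbb Z/n\sqcup\{\infty\}$. For every $\Pi$-module $M'$, restriction gives
$$H^3(\Pi,M')=\bigoplus_jH^3(\Gamma_j,M').\tag{4}$$
Define homomorphisms $p,q_1,q_2:\Pi\to\Gamma$ by the following table.

| | $\Gamma_0$ | $\Gamma_j$ for $j\neq0,\infty$ | $\Gamma_\infty$ |
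|---|---|---|---|
| $p$ | id | id | trivial |
| $q_1$ | trivial | id | id |
| $q_2$ | trivial | id | trivial |

Let $\Pi$ act on $M$ through $p$. Let $f$ map $\Gamma_j$ identically to $\Gamma_{j+1}$ for $j\in\mathbb Z/n$, and fix $\Gamma_\infty$.

Since $n\omega=0$, there is a class $\Omega$ with component $j\omega$ at $j\in\mathbb Z/n$ and component $0$ at $\infty$. Then $pf=p$ and $f^*\Omega=\Omega+p^*\omega$.

Put $\Pi_i=\ker q_i$. Both subgroups contain $\Gamma_0$. Since $(q_1,q_2)$ maps onto $\Gamma\times\Gamma$, we have $\Pi=\Pi_1\Pi_2$.

We claim that $\Omega|_{\Pi_i}=0$. By Shapiro's lemma, this restriction is the image of $\Omega$ in $H^3(\Pi,\mathrm{Map}(\Pi/\Pi_i,M))$. Apply (4). The components at $0$ and $\infty$ vanish because those of $\Omega$ do. Every other $\Gamma_j$ acts simply transitively on $\Pi/\Pi_i$. For these the module is coinduced, so it has no higher cohomology.

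**Step 2: a finite quotient.** We use Serre's argument that virtually free groups are good [Se, I.2.6]. Let $N$ run through the $f$-stable free normal subgroups of finite index in $\Pi$ that lie in $\Pi_1\cap\Pi_2\cap\ker p$. They are cofinal among subgroups of finite index, because $\Pi$ is virtually free and $f^n=1$.

We have $H^q(N,M)=0$ for $q\geq2$. Also $\varinjlim H^1(N,M)=0$, since $M$ is finite. The Hochschild–Serre spectral sequences therefore give
$$\varinjlim H^3(\Delta/N,M)=H^3(\Delta,M)\qquad\text{for }\Delta=\Pi,\Pi_1,\Pi_2.$$
So for small enough $N$, all the conclusions of Step 1 hold for the finite groups $\bar E=\Pi/N$ and $\bar E_i=\Pi_i/N$. The group $\Gamma_0$ embeds in $\bar E_1\cap\bar E_2$.

**Step 3: shrinking the intersection.** The map $\Sigma=\bar E_1/\Gamma_0\to\bar E/\bar E_2$ is onto, and its fibres all have the same size. Identify $\Sigma$ with a product $(\bar E/\bar E_2)\times\Sigma'$. This gives an action $\tau$ of $\bar E$ on $\Sigma$ covering translation on $\bar E/\bar E_2$. The translation action $\lambda$ of $\bar E_1$ on $\Sigma$ also covers it. Define
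$$E=\{(e,s_0,\dots,s_{n-1})\in\bar E\times\mathrm{Sym}(\Sigma)^n:\ s_j\text{ covers translation by }f^j(e)\}.$$
This group maps onto $\bar E$. The automorphism $f$ lifts to $E$ by
$$(e,s_0,\dots,s_{n-1})\mapsto(fe,s_1,\dots,s_{n-1},s_0).$$
Let $E$ act on $\Sigma$ through $s_0$, and let $E_2$ be the stabilizer of the trivial coset. Put
$$E_1=\{(e,\lambda(e),\tau(fe),\dots,\tau(f^{n-1}e)):e\in\bar E_1\}.$$
Then $E_1\cong\bar E_1$ is transitive on $\Sigma$ with stabilizer $\Gamma_0$. This proves (2). Each $E_i$ maps into $\bar E_i$. So the pullback of $\Omega$ satisfies (1) and is cohomologically trivial on each $E_i$.

**Step 4: the representative.** Choose a normalized cocycle $\Omega$ in this class, and normalized cochains $\psi_i$ with $\Omega|_{E_i}=d\psi_i$. The difference $\psi_1-\psi_2$ is a cocycle on $E_0$. Pull it back along the retraction $E_2\to\Gamma\cong E_0$ and add it to $\psi_2$. Now the $\psi_i$ agree on $E_0$, so they extend to a single normalized cochain $\psi$ on $E$. Replacing $\Omega$ by $\Omega-d\psi$ gives (3). ∎

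## 7. Proof of Theorem B

We may assume $\xi\neq0$. In characteristic $\ell>0$, the strict $\ell$-cohomological dimension of $k$ is at most $2$ [Se, I.3.2 and II.2.2]. So in every characteristic the order $m$ of $\xi$ is invertible in $k$. By the Kummer sequence, $\xi$ is represented by a normalized cocycle $\omega\in Z^3(\Gamma,\mu_m)$, where $\Gamma$ is the group of a finite Galois extension $K/k$ containing $\mu_m$.

Apply Proposition 5 with $M=\mu_m$, now written multiplicatively. We shall construct $(H,R)$ and a twisted algebra with class $\pm\xi$. By Section 5, this proves that $\xi\in\operatorname{im}o$.

We use the Galois-twisted graded categories of [SS]. Let a finite group $Q$ act on a finite étale $k$-algebra $\Lambda$, and let $a\in Z^3(Q,\Lambda^\times)$ be normalized. The category $\mathcal V(\Lambda,Q,a)$ is defined as follows.

* Its objects are finitely generated $Q$-graded $\Lambda$-modules, made into bimodules by $vx=q(x)v$ in degree $q$.
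* Its tensor product is $\otimes_\Lambda$.
* Its associator is left multiplication by $a$.

It is $k$-linear, semisimple and rigid. Write $u_q$ for the invertible object $\Lambda$ placed in degree $q$. Put
$$\mathcal V=\mathcal V(K,E,\Omega),\qquad\mathcal W=\mathcal V(K,\Gamma,\omega),\qquad\mathcal C=\mathcal Z(\mathcal V).$$
Objects of the Drinfeld centre $\mathcal C$ are pairs $(Y,e^Y)$, with $e^Y_V:Y\otimes V\to V\otimes Y$. The braiding is $c_{Y,Y'}=e^Y_{Y'}$.

### Step 1: the Hopf algebra

Naturality of $e^Y$ with respect to $\mathrm{End}(\mathbf 1)=K$ forces $Y$ to be supported on $\ker p$. The maps $e^Y_{u_g}$ then amount to a projective semilinear action of $E$ covering conjugation. So $\mathcal C$ is the category of finite-dimensional modules over a crossed product $\mathrm{Map}(\ker p,K)*E$. It is a finite rigid braided category with $\mathrm{End}(\mathbf 1)=k$. In characteristic zero it is semisimple, by Maschke's theorem.

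We construct a fibre functor by the usual method for exact factorizations, due to G. Kac and, in categorical form, to Ostrik. By Proposition 5(3), the skew group algebras $B_i=\bigoplus_{g\in E_i}u_g$, for $i=0,1,2$, are algebras in $\mathcal V$. Let $\mathcal N$ be the category of $B_1$-$B_2$-bimodules in $\mathcal V$.

Taking the part supported on $E_0$ is a functor from $\mathcal N$ to $B_0$-bimodules in $\mathcal V(K,E_0,1)$. Its left adjoint is
$$N\longmapsto B_1\otimes_{B_0}N\otimes_{B_0}B_2=\bigoplus_{g\in E_1/E_0,\ h\in E_0\backslash E_2}u_g\otimes N\otimes u_h .$$
The sets $gE_0h$ partition $E$, by Proposition 5(2). So the unit and counit are isomorphisms.

A $B_0$-bimodule in $\mathcal V(K,E_0,1)$ is equivalent to its identity component together with the conjugation action of $E_0\cong\Gamma$. This is a $K$-vector space with a semilinear $\Gamma$-action. Galois descent gives $\mathcal N\simeq\mathrm{vec}_k$.

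The category $\mathcal C$ acts on $\mathcal N$ by $N\mapsto Y\otimes N$, where $B_1$ acts through the half-braiding of $Y$. This gives an exact faithful monoidal functor
$$\mathcal C\to\mathrm{End}_k(\mathcal N)\simeq\mathrm{vec}_k .$$
By Tannaka reconstruction [Ma, §9.4], $\mathcal C$ is the braided category of finite-dimensional comodules over a finite-dimensional CQT Hopf algebra $(H,R)$. In characteristic zero $H$ is cosemisimple, hence semisimple by the Larson–Radford theorem.

### Step 2: an algebra in $\mathcal C$

Put
$$\mathcal U=\mathcal V\boxtimes_k\mathcal W=\mathcal V(K\otimes K,\ E\times\Gamma,\ \Omega\otimes\omega).$$
Let $\mathbf 1_1=K\otimes K$ be its unit. Let $\mathbf 1_0$ be the summand cut out by the separability idempotent $\epsilon$, so that multiplication identifies $(K\otimes K)\epsilon$ with $K$.

An element $(g,\gamma)$ fixes $\epsilon$ if $p(g)=\gamma$, and otherwise moves it to an orthogonal idempotent. Therefore
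$$\mathbf 1_0\otimes\mathcal U\otimes\mathbf 1_0=\mathcal V(K,E,\Omega\cdot p^*\omega).$$
By Proposition 5(1), regrading along $f$ gives a monoidal equivalence $J_0$ from $\mathcal V$ to this corner. It is the identity on $\mathrm{End}(\mathbf 1)=K$. We also have the monoidal functor $J_1:\mathcal V\to\mathcal U$ given by $J_1(V)=V\boxtimes K$.

We use a variant of the twisted centres that occur in extension theory [ENO]. For $i,j\in\{0,1\}$, let $\mathcal B_{ij}$ be the category of objects $X\in\mathbf 1_i\otimes\mathcal U\otimes\mathbf 1_j$ equipped with isomorphisms
$$e^X_V:X\otimes J_jV\to J_iV\otimes X$$
that are natural and multiplicative in $V\in\mathcal V$. Just as for the Drinfeld centre, these categories are abelian, there are exact products $\mathcal B_{ij}\times\mathcal B_{jl}\to\mathcal B_{il}$, and duals lift from $\mathcal U$.

We identify $\mathcal B_{00}$ with $\mathcal C$ through $J_0$. There are monoidal functors
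$$\mathcal C\to\mathcal B_{11},\quad Y\mapsto J_1Y,\qquad\text{and}\qquad\mathcal W\to\mathcal B_{11},\quad W\mapsto K\boxtimes W .$$

*The category $\mathcal B_{01}$ is nonzero.* An automorphism of $u_g$ is right multiplication by some $x\in K^\times$. It induces the identity on $J_0(u_g)\otimes J_1(u_g)^{-1}$, because $J_0(x)$ and $J_1(x)$ agree on $\mathbf 1_0$. Put
$$X=\bigoplus_{g\in E}J_0(u_g)\otimes J_1(u_g)^{-1}.$$
Isomorphisms $u_h\otimes u_g\cong u_{hg}$ give an isomorphism $J_0(u_h)\otimes X\otimes J_1(u_h)^{-1}\cong X$. By the preceding observation it does not depend on the choices. Consequently these isomorphisms are natural and multiplicative, and they make $X$ a nonzero object of $\mathcal B_{01}$.

Let
$$A=X\otimes X^*\in\mathcal C,$$
with multiplication induced by $\mathrm{ev}:X^*\otimes X\to\mathbf 1_1$.

The subobjects of $\mathbf 1_1$ in $\mathcal B_{11}$ are the $(\Gamma\times1)$-stable ideals of $K\otimes K$. So $\mathbf 1_1$ is simple, and $\mathrm{ev}$ is onto. Its endomorphism ring in $\mathcal B_{11}$ is $1\otimes K$.

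Put $N=X^*\otimes_AX$. The induced surjection $v:N\to\mathbf 1_1$ satisfies $v\otimes1=1\otimes v$ on $N\otimes N$. On $(\ker v)\otimes N$ the first of these maps is zero, while the second has image $\ker v$. So $v$ is an isomorphism. It follows that
$$\Theta:\mathcal B_{11}\to\{A\text{-bimodules in }\mathcal C\},\qquad\Theta(Z)=X\otimes Z\otimes X^*,$$
is a monoidal equivalence, with inverse $X^*\otimes_A(-)\otimes_AX$.

In particular the central coinvariant elements of $A$ form the field $1\otimes K$. Thus $A$ is an algebra in $\mathcal M_K$.

### Step 3: $A$ is Azumaya over $K$

Write $A\otimes_KA\cong\Theta(Z)$. The left and right actions of $1\otimes K$ on $Z$ agree, so $Z$ is supported on $E\times\{1\}$. Forgetting the action of $1\otimes K$ makes $Z$ into an object $Y$ of $\mathcal C$. The action itself is an epimorphism $J_1Y=Y\otimes_kK\to Z$ in $\mathcal B_{11}$.

So $A\otimes_KA$ is a quotient of $\Theta(J_1Y)$. By Lemma 1(2), it suffices to find $Y'\in\mathcal C$ and bimodule isomorphisms
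$$Y_K\otimes^+A\ \cong\ \Theta(J_1Y)\ \cong\ Y'_K\otimes^-A .$$
Write $\alpha:A\otimes X\to X$ for the action of $A$ on $X$.

*The first isomorphism.* The map $e^X_Y:X\otimes J_1Y\to J_0Y\otimes X$ is a morphism in $\mathcal B_{01}$. This follows from naturality of $e^X$ applied to the maps $e^Y_V$. Since $\alpha$ is a morphism in $\mathcal B_{01}$, we have
$$e^X_Y(\alpha\otimes1)=(1\otimes\alpha)(c_{A,Y}\otimes1)(1\otimes e^X_Y).$$
Thus $e^X_Y\otimes X^*$ is a bimodule isomorphism $\Theta(J_1Y)\to Y_K\otimes^+A$.

*The second isomorphism.* The object $J_1Y$ has a half-braiding $d$ with all of $\mathcal U$, determined by $d_{V\boxtimes W}=e^Y_V\boxtimes1_W$. Restricting $d$ to the corner makes $Y'=J_1Y\otimes\mathbf 1_0$ an object of $\mathcal B_{00}=\mathcal C$, with $c_{Y',A}=d_A$.

The map $d_X:Y'\otimes X\to X\otimes J_1Y$ is a morphism in $\mathcal B_{01}$, by naturality of $d$ applied to the maps $e^X_V$. Naturality of $d$ applied to $\alpha$ gives
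$$d_X(1\otimes\alpha)(c_{Y',A}^{-1}\otimes1)=(\alpha\otimes1)(1\otimes d_X).$$
Thus $d_X\otimes X^*$ is a bimodule isomorphism $Y'_K\otimes^-A\to\Theta(J_1Y)$.

### Step 4: the twisted algebra

For $\gamma\in\Gamma$ put $P_\gamma=\Theta(K\boxtimes u_\gamma)$. This is an invertible $A$-bimodule in $\mathcal C$. Right multiplication by $x\in K$ on it equals left multiplication by $\gamma(x)$.

The standard isomorphisms $u_\gamma\otimes u_\delta\to u_{\gamma\delta}$ in $\mathcal W$ give isomorphisms
$$\mu_{\gamma,\delta}:P_\gamma\otimes_AP_\delta\to P_{\gamma\delta}.$$
Since $W\mapsto\Theta(K\boxtimes W)$ is monoidal, their failure of associativity is the associator $\omega$ of $\mathcal W$.

Identify $K\otimes K$ with $\prod_\Gamma K$ by $x\otimes y\mapsto(x\gamma(y))_\gamma$, and treat the higher tensor powers likewise. This identifies the Amitsur complex of $K/k$ with the cochain complex of $\Gamma$ in $K^\times$. Then $P=\bigoplus_\gamma P_\gamma$ is an invertible $A_1$-$A_2$-bimodule over $K\otimes K$. The $\mu_{\gamma,\delta}$ are the components of an isomorphism $P_{12}\otimes_{A_2}P_{23}\to P_{13}$.

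This is a twisted algebra with cocycle $\omega^{\pm1}$, the sign depending only on the convention for associators. It realizes some $T$ with $o(T)=\pm\xi$. This proves Theorem B. ∎

Corollary C follows at once from Theorems A and B.

## 8. The full Brauer group

**Corollary D.** Let $H$ be any finite-dimensional Hopf algebra over a field $k$, and let $\mathcal Y$ be its category of YD modules. There is an exact sequence
$$1\to\mathrm{Br}(k)\to\mathrm{BQ}(k,H)\to\mathrm{Aut}^{br}(\mathcal Y)\to H^3(k,\mathbb G_m).$$
Every class in $H^3(k,\mathbb G_m)$ lies in the image of the last map for some $H$.

*Proof.* The category $\mathcal Y$ is the comodule category of the CQT Hopf algebra dual to the Drinfeld double. Its equivariant Brauer group is $\mathrm{BQ}(k,H)$.

By the main theorem of [DZ], the corresponding group $\mathrm{Gal}$ is the group of classes of $k$-linear braided autoequivalences of $\mathcal Z(\mathcal Y)$ that are trivializable on $\mathcal Y$. The double is factorizable, so $\mathcal Z(\mathcal Y)\simeq\mathcal Y\boxtimes\mathcal Y^{rev}$, and each factor is the centralizer of the other. Such an autoequivalence therefore has the form $\mathrm{id}\boxtimes\theta$, with $\theta$ unique up to isomorphism. Theorem A now gives the sequence.

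For the last assertion, take $(H,R)$ as in Theorem B. The braided inclusion of its comodule category into $\mathcal Y$ carries the twisted algebra of Section 7 to a twisted algebra with the same cocycle. ∎
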